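\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\Lambda_\omega}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{coro}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}

\begin{document}

\title[Closed principal ideals on the ball]{Closed principal ideals in smooth algebras of analytic functions on the ball.}
\author{Claude}
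\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the closure of every principal ideal in the algebra $\cA^\infty$ of functions analytic in the unit ball of $\C^n$ and smooth up to the boundary. A function $g$ is a limit of multiples of $f$ if and only if the Taylor series of $f$ divides that of $g$ at each boundary point and the inner factor of $f$ divides $g$ on each analytic disk. In the H\"older algebras of the ball the corresponding statement holds up to a fixed power of $g$. For $n\geq2$ and ideals with two generators it fails, in $\cA^\infty$ and in every weighted Lipschitz algebra.
\end{abstract}
\maketitle

\section{\bf Introduction and statement of main results.}

Let $\B$ be the unit ball of $\C^n$ and $\Sp$ its boundary; for $n=1$ we write $\D$ and $\T$. For $0\leq k\leq\infty$, let $\cA^k$ be the algebra of analytic functions in $\B$ which belong to $C^k(\overline\B)$, with the topology of $C^k(\overline\B)$. A {\it modulus of continuity} is a continuous nondecreasing function $\omega$ on $[0,2]$ such that $\omega(0)=0$ and $\omega(t)/t$ increases to $\infty$ as $t$ decreases to $0$. It defines the Banach algebra
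$$\cL:=\big\{f\in\cA^0\ :\ |f(z)-f(w)|=o(\omega(|z-w|))\ \text{ as }|z-w|\to0\big\},$$
with the norm $\|f\|_\omega:=\|f\|_\infty+\sup|f(z)-f(w)|/\omega(|z-w|)$.

In the disk, the closed ideals of these algebras are {\it standard}: they are determined by an inner function and by vanishing conditions on the circle. This is due to Beurling and Rudin \cite{Rud} for $\cA^0$, to Taylor and Williams \cite{TW} for $\cA^\infty$, to Korenblum \cite{Kor} for $\cA^k$, and to Matheson \cite{Mat} and Shamoyan for $\omega(t)=t^\alpha$. Bouya \cite{Bou} proved it for a large class of moduli, including the logarithmic ones.

For $n\geq2$ there is no canonical factorization, and much less is known. Hedenmalm \cite{Hed2} reduced the closed ideals of $\cA^0$ to the weak-star closed ideals of $H^\infty(\B)$. In the bidisk he showed that, for functions whose zeros lie in one face, the generators of the ideal of the zero set are recognized by their outer slices \cite{Hed1}. Division in $\cA^\infty$ and its relation to formal division have been studied under geometric hypotheses on the generators or on their zero variety; see \cite{Am,BaT,BM,BO,Hic}. To our knowledge, no description of the closed ideal generated by an arbitrary $f\in\cA^\infty$ was available. Such a function may have infinite order of vanishing on part of the sphere, and its zero variety may approach the sphere with unbounded multiplicities and tangencies.

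We show that the factorization in one variable is enough. An {\it analytic disk} is any analytic map $\phi:\D\to\B$. We denote by $U_F$ the inner factor of a nonzero $F\in H^\infty(\D)$, and consider two conditions on a pair $f,g$.
\begin{itemize}
\item[(T)] At every $\zeta\in\Sp$, the Taylor series of $f$ divides that of $g$ in $\C[[z-\zeta]]$.
\item[(D)] For every analytic disk $\phi$ with $f\circ\phi\not\equiv0$, we have $(g\circ\phi)/U_{f\circ\phi}\in H^\infty(\D)$.
\end{itemize}
Our main result says that all closed principal ideals of $\cA^\infty$ are standard.

\begin{thm}\label{main}
For every $n\geq1$ and every nonzero $f\in\cA^\infty$,
$$\overline{f\cA^\infty}=\big\{g\in\cA^\infty\ :\ f,g\text{ satisfy {\rm(T)} and {\rm(D)}}\big\}.$$
\end{thm}

In particular, a smooth function which satisfies (T) and is a uniform limit of multiples of $f$ is a limit of multiples of $f$ with all its derivatives. The proof also gives an analytic version, for principal ideals, of Whitney's spectral theorem \cite{Whi}.

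\begin{coro}\label{whitney}
If the Taylor series of $f\in\cA^\infty$ is nonzero at every point of $\Sp$, then $g\in\cA^\infty$ belongs to $\overline{f\cA^\infty}$ if and only if $g/f$ is analytic in $\B$ and {\rm(T)} holds.
\end{coro}

In the H\"older algebras we obtain a Nullstellensatz.

\begin{thm}\label{lip}
Let $\omega(t)=O(t^\alpha)$ with $0<\alpha<1$. There is an integer $N=N(n,\alpha)$ with the following property. If $f,g\in\cL$ satisfy {\rm(D)}, $f\not\equiv0$, and $g$ vanishes at the zeros of $f$ on $\Sp$, then $g^N\in\overline{f\cL}$.
\end{thm}

The power cannot in general be omitted when $n\geq2$ (see Section 4). We do not know whether Theorem \ref{lip} holds for logarithmic moduli. The restriction to principal ideals is necessary in both theorems.

\begin{thm}\label{two}
Let $n\geq2$ and let $\omega$ be any modulus of continuity. There are $f_1,f_2\in\cA^\infty$, whose only common zero in $\overline\B$ is a point $p\in\Sp$, such that
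\begin{itemize}
\item[$1.$] the closed ideal they generate in $\cA^0$ is the maximal ideal at $p$;
\item[$2.$] every function of the closed ideal they generate in $\cL$ has a zero in $\B$.
\end{itemize}
\end{thm}

The function $g(z)=\exp(-(1-\langle z,p\rangle)^{-1/2})$ is smooth and flat at $p$, so it satisfies all the formal conditions imposed by $f_1,f_2$. By assertion 1, it is divisible on every analytic disk by the greatest common divisor of their inner factors. By assertion 2, it is not in their closed ideal in $\cL$ or in $\cA^\infty$.

\section{\bf Auxiliary results and proof of Theorem \ref{main}.}

We put $\delta(z):=1-|z|$ and $M:=6n+3$. Euclidean balls are denoted by $B(z,s)$, and
$$\|u\|_{k,X}:=\max_{|\beta|\leq k}\ \sup_{X\cap\B}|\partial^\beta u|,\qquad\|u\|_k:=\|u\|_{k,\B}.$$
We always assume $f\not\equiv0$ and $|f|,|g|\leq1$. Condition (D), applied to small affine disks, shows that $q:=g/f$ is analytic in $\B$. Since $\log|q|\leq-\log|f|\in L^1(\B)$, the mean value inequality gives
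\begin{equation}\label{growth}
\log|q|\leq C\delta^{-2n}.
\end{equation}

We measure the flatness of a function $F\in\cA^\infty$ by
$$\varrho_m[F]:=\kappa\max_{|\beta|<m}|\partial^\beta F|^{1/(m-|\beta|)}.$$
Each term of the maximum has bounded gradient on the set where it is positive and maximal. We can therefore choose $\kappa=\kappa(F,m)\in(0,1)$ so that $\varrho_m[F]$ is $1$-Lipschitz and at most $1$. For $F=f$ we also take $\kappa$ small enough for \eqref{collar} below. Note that $\log\varrho_m[F]$ is plurisubharmonic (psh). We write $\varrho:=\varrho_m[f]$.

The proof consists of three approximations, carried out in Sections 3.2, 3.3 and 3.4. The first makes $g$ small where $f$ is flat.

\begin{thm}\label{step1}
Let $f,g\in\cA^\infty$ satisfy {\rm(T)} and {\rm(D)}, let $k,N$ be positive integers and $\eta>0$. For every large $m$ there is an analytic function $\psi$ in $\B$ such that $\psi g\in\cA^k$, $\|\psi g-g\|_k<\eta$, and
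$$|\partial^\beta\psi|\leq C_\beta\,\varrho^{N-M|\beta|}\qquad\text{on }\{\varrho>0\},\text{ for every }\beta.$$
\end{thm}

The second replaces $q$ by a function of polynomial growth. Call an analytic function $h$ in $\B$ {\it $(k,L)$-admissible} if $fh\in\cA^k$ and, for some $m$ and $A$,
\begin{itemize}
\item[(A1)] $|h|\leq C\delta^{-A}$;
\item[(A2)] $|\partial^\beta(fh)|\leq C(\varrho+\delta)^L$ for $|\beta|\leq k$;
\item[(A3)] on $\Gamma:=\{z\in\B:\delta(z)<\varrho(z)/2\}$ we have $h=\psi q+v$, where $\psi,v$ are analytic and, for every $\beta$,
$$|\partial^\beta\psi|\leq C_\beta\,\varrho^{-M|\beta|},\qquad|\partial^\beta v|\leq C_\beta\,\varrho^{-A-M|\beta|}.$$
\end{itemize}

\begin{thm}\label{step2}
Let $f,g\in\cA^\infty$ satisfy {\rm(T)} and {\rm(D)}. For all $k$ and $L$, the function $g$ is a limit in $\cA^k$ of functions $fh$ with $h$ $(k,L)$-admissible.
\end{thm}

The third removes the boundary singularities of $h$.

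\begin{thm}\label{step3}
For every $k$ there is $L=L(n,k)$ with the following property. If $f,g\in\cA^\infty$ satisfy {\rm(T)}, $q$ is analytic and $h$ is $(k,L)$-admissible, then $fh$ belongs to the closure of $f\cA^\infty$ in $\cA^k$.
\end{thm}

{\bf Proof of Theorem \ref{main} and Corollary \ref{whitney}:} Multiples of $f$ satisfy (D), and (D) passes to uniform limits. Divisibility modulo a given power of the maximal ideal of $\C[[z-\zeta]]$ is a linear condition on a finite jet, so it passes to limits in $\cA^\infty$. By Krull's intersection theorem, (T) is necessary too. Conversely, if (T) and (D) hold, Theorems \ref{step2} and \ref{step3} show that $g$ is in the closure of $f\cA^\infty$ in every $\cA^k$, hence in $\cA^\infty$.

In the situation of the corollary, $\varrho>0$ on $\overline\B$ for some $m$, by compactness. Then \eqref{collar} shows that $q$ itself is admissible, with $\psi=1$ and $v=0$, and Theorem \ref{step3} applies. \qed

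\section{\bf Approximation of functions in $\cA^\infty$.}

We use H\"ormander's theorem \cite{Hor}: if $\Omega\subset2\B$ is pseudoconvex, $\varphi$ is psh and $\alpha$ is a $\db$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\varphi}<\infty$, then $\db v=\alpha$ has a solution with $\int|v|^2e^{-\varphi}\leq C\int|\alpha|^2e^{-\varphi}$, where $C$ is absolute. We put $\tau(x):=\min(1,(x-1)_+)$. Integrals over $\T$ are taken with respect to normalized length.

\subsection{Technical lemmas}

Let $\cE(h)$ denote the largest psh minorant in $\B$ of an upper semicontinuous function $h$. Set
$$u_\lambda:=\cE\big(\min(0,\lambda+\log|f|)\big)\qquad(\lambda>0).$$
These functions increase with $\lambda$, and $\log|f|\leq u_\lambda\leq0$. The upper regularization $u$ of their limit is the residual function of $\log|f|$ in the sense of Rashkovskii \cite{Ras}. For $n=1$ it equals $\log|U_f|$.

\begin{lem}\label{disc}
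If $f,g\in\cA^0$ satisfy {\rm(D)}, then $\lim_\lambda u_\lambda\geq\log|g|$ almost everywhere.
\end{lem}

\begin{proof}
It suffices to prove $u\geq\log|g|$ on $\{f\neq0\}$. The function $u_\lambda$ is maximal on $\{|f|>e^{-\lambda}\}$, where the obstacle is $0$. By the monotone convergence theorem of Bedford and Taylor \cite{BT}, $u$ is maximal on $\B\cap\{f\neq0\}$. If $\zeta\in\Sp$, $f(\zeta)\neq0$ and $\varepsilon>0$, then for large $C$ the function
$$\log|f(z)/f(\zeta)|-\varepsilon+C(\re\langle z,\zeta\rangle-1)$$
is negative, hence lies below some $u_\lambda$. So $u(z)\to0$ as $z\to\zeta$.

Let $h_j$ be equal to $u$ on $\{|f|<e^{-j}\}$ and to $0$ elsewhere. It is upper semicontinuous and $h_j\geq u$. For $\varepsilon>0$ the set $\{\cE(h_j)>u+\varepsilon\}$ is relatively compact in $\B\cap\{f\neq0\}$, so it is empty by maximality. Thus $\cE(h_j)=u$ for all $j$.

Let $f(z_0)\neq0$ and $u(z_0)<c$. Start with $\phi_0\equiv z_0$. If $\int_\T u\circ\phi_{j-1}<c$, Lemma \ref{RH} in Appendix B gives a closed disk $\phi_j$ with center $z_0$, as close to $\phi_{j-1}$ as we wish on a given compact subset of $\D$, such that $\int_\T h_j\circ\phi_j<c$. Then $\int_\T u\circ\phi_j<c$ and we can continue. By semicontinuity there are $r_j\uparrow1$ such that the inequality $\int_\T h_j(\phi_j(r_jt))<c$ holds and is stable under small uniform perturbations. We can thus make $\phi_j$ converge to an analytic disk $\phi$ with $\phi(0)=z_0$ and $\int_\T h_j(\phi(r_jt))<c$ for all $j$. Since $\log|f|\leq u$,
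$$\int_{E_j}\log|f(\phi(r_jt))|<c,\qquad E_j:=\{t\in\T:|f(\phi(r_jt))|<e^{-j}\}.$$
By Jensen's inequality the measure of $E_j$ tends to $0$. Write $f\circ\phi=UO$ with $U$ inner and $O$ outer. The functions $\log|O(r_jt)|$ are uniformly integrable, and $\int_{E_j}\log|U(r_jt)|\geq\log|U(0)|$. Hence $c\geq\log|U(0)|$. By (D), $|U(0)|\geq|g(z_0)|$.
\end{proof}

\begin{lem}\label{berg}
If $f,g\in\cA^0$ satisfy {\rm(D)} and $\eta>0$, there is an analytic function $a$ in $\B$ with $a=O(\delta^{-n-2})$ and $|fa-g|\leq\eta\,\delta^{-n-2}$.
\end{lem}

\begin{proof}
Let $\chi=\tau(\delta/t)$. Solve $\db v=g\db\chi$ with the weight $2u_\lambda-3\log\delta$:
$$\int_\B|v|^2e^{-2u_\lambda}\delta^3\leq Ct\int_{t\leq\delta\leq2t}|g|^2e^{-2u_\lambda}.$$
The last integrand is at most $|q|^2$. By Lemma \ref{disc} and dominated convergence, the right side is at most $Ct$ for large $\lambda$, with $C$ independent of $t$. Since $e^{-u_\lambda}\geq\max(1,e^{-\lambda}/|f|)$, the meromorphic function $a:=(\chi g-v)/f$ satisfies $\int|a|^2\delta^3<\infty$, so it is analytic, and $\int|fa-g|^2\delta^3\leq Ct$. The mean value inequality finishes the proof.
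\end{proof}

The next lemma extends a psh weight across part of the sphere. It takes the place of the estimates of Domar type used in the resolvent method for $n=1$.

\begin{lem}\label{ext}
Let $r:\overline\B\to[0,1]$ be $1$-Lipschitz, $0<\varepsilon\leq1$ and $\theta:=(r/(r+\varepsilon))^N$. Let $V\leq0$ be psh in $\B$, with
$$-K(\delta^{-2n}+r^{-1})\leq V\leq\log\theta\qquad\text{on }\{r>0\}.$$
There are a convex domain $\B\subset\Omega\subset2\B$ and a psh function $W\leq4$ in $\Omega$ with the following properties, where $d:=\dist(\cdot,\partial\Omega)$.
\begin{itemize}
\item[$1.$] $W\geq V$ in $\B$.
\item[$2.$] If $0<t<1$, $d(z)\geq t$ and $\delta(z)\leq t/2$, then $W(z)\geq-N\log(1+2\varepsilon/t)$.
\item[$3.$] If $F$ is analytic in $\Omega$ and $\int_\Omega|F|^2e^{-2W}d^3\leq1$, then
$$|\partial^\beta F|\leq C\,\theta\,r^{-M(n+2+|\beta|)}\qquad\text{on }\B\cap\{r>0\},$$
where $C$ depends only on $n,N,K,\beta$.
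\end{itemize}
\end{lem}

\begin{proof}
Write $z^*=z/|z|$, and put $r(z)=r(z^*)$ and $V(z)=-\infty$ for $|z|\geq1$. Let $s=c_0r$, where $c_0=c_0(n,N,K)$ is small. On $B(z,4s(z))$ the function $r$ varies by a factor $1+O(c_0)$, and $\log\theta$ varies by less than $1$. For $\zeta\in\Sp$ set
$$\ell_\zeta(z):=\re\langle z,\zeta\rangle-1=\tfrac12(|z|^2-1-|z-\zeta|^2),$$
and let $\Omega:=\{z:\ell_\zeta(z)<s(\zeta)^M\text{ for all }\zeta\in\Sp\}$. For $z\in\overline\B$ we have $s(\zeta)^M-\ell_\zeta(z)\geq s(\zeta)^M+\frac12|z-\zeta|^2\geq c\,r(z)^M$. Also $\ell_{z^*}(z)=-\delta(z)$. Therefore
\begin{equation}\label{dOm}
d\geq c\,r^M\ \text{ in }\B,\qquad 0<d(z)\leq\delta(z)+s(z^*)^M\ \text{ in }\Omega\setminus\{0\}.
\end{equation}
When $r(\zeta)>0$, let $b_\zeta:=\log\theta(\zeta)+2+\ell_\zeta/s(\zeta)^M$, an affine function. Define
$$W(z):=\max\Big(V(z),\ \sup\{b_\zeta(z):|z-\zeta|<s(\zeta)\}\Big)\qquad(z\in\Omega).$$
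Then $W\leq4$, and $W\leq\log\theta+4$ on $\{r>0\}$. Assertion 3 follows from \eqref{dOm} and the Cauchy estimates on $B(z,c\,r(z)^M/2)$. In assertion 2 we have $s(z^*)^M\geq t/2$, so $W(z)\geq b_{z^*}(z)\geq\log\theta(z^*)$ and $r(z^*)\geq t/2$.

It remains to see that $W$ is psh. Let $s=s(\zeta)$ and $z\in\Omega$ with $s/2\leq|z-\zeta|<s$. By \eqref{dOm}, $\ell_\zeta(z)\leq-s^2/10$, so
$$b_\zeta(z)\leq2-s^{2-M}/10.$$
If $\delta(z)\geq s^3$, then $V(z)\geq-Cs^{3-M}$ by hypothesis. If $\delta(z)<s^3$, then $|z-z^*|<s(z^*)/2$ and $b_{z^*}(z)\geq-Cs^{3-M}$. Here $C$ does not depend on $c_0$. So for small $c_0$ the term $b_\zeta(z)$ does not contribute to $W(z)$.

Consequently, near a point $z_0$ with $r(z_0)>0$, the supremum may be taken over the fixed set $\{\zeta:|z_0-\zeta|<\frac34s(\zeta)\}$, and it is convex or identically $-\infty$. Near a point of $\Sp\cap\Omega$ we have $r>0$ and $b_{z^*}(z)\geq\log\theta(z)\geq V(z)$, so $V$ does not contribute there. Finally, a point of $\Omega$ where $r=0$ lies in $\B$, and $W=V$ near it.
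\end{proof}

For $\delta(w)\leq1/2$, let $\Delta(w)$ be the ellipsoid centered at $w$ with radius $\delta(w)/4$ in the complex direction of $w$ and radius $\sqrt{\delta(w)}/4$ in the orthogonal directions. On it $\delta$ is comparable to $\delta(w)$. Put
$$\mu(w):=\sup_{\Delta(w)}|f|,\qquad D(z,w):=|1-\langle z,w\rangle|.$$
Recall that $D(z,w)\geq\max(\delta(w),|z-w|^2/2)$.

\begin{lem}\label{poly}
Let $f\in\cA^\infty$ and let $A$ be a positive integer. There are $C$ and $\delta_0>0$ such that, whenever $\delta=\delta(w)\leq\delta_0$,
\begin{itemize}
\item[$1.$] $|\partial^\beta f(z)|\leq C(\mu(w)+\delta^A)\,\delta^{-|\beta|}\,(D(z,w)/\delta)^{2A+2}$ for $z\in\overline\B$ and $|\beta|\leq A$;
\item[$2.$] if $\mu(w)\geq\delta^A$, then $\mu(w)|h(w)|\leq C\sup_{\Delta(w)}|fh|$ for every $h$ analytic in $\Delta(w)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $T$ be the Taylor polynomial of $f$ of degree $2A+1$ at $w$. Then $|\partial^\beta(f-T)(z)|\leq C|z-w|^{2A+2-|\beta|}$. In particular $|f-T|\leq C\delta^{A+1}$ on $\Delta(w)$. The point $z$ belongs to the dilate of $\Delta(w)$ by the factor $CD(z,w)/\delta$, and assertion 1 follows by rescaling $\Delta(w)$ to a ball. For assertion 2, restrict $T$ to a complex line through $w$ on which it attains its maximum modulus over $\overline{\Delta(w)}$. As its degree is bounded, there is a circle in $\Delta(w)$ centered at $w$ on which $|T|\geq c\mu(w)$, and hence $|f|\geq c\mu(w)/2$. Apply the maximum principle to $h$.
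\end{proof}

If $\delta(w)\leq2\varrho(w)$, the Cauchy estimates give $\mu(w)\geq c_m\kappa^{-1}\delta(w)^m$. So for small $\kappa$, Lemma \ref{poly} applies at such points with $A=m$, and
\begin{equation}\label{collar}
\mu\geq\delta^m\quad\text{and}\quad|q|\leq C\delta^{-m}\qquad\text{on }\{\delta\leq2\varrho\}.
\end{equation}

\subsection{Proof of Theorem \ref{step1}}

Put $N_0=M(n+k+3)$, $N'=N+N_0$ and $m_0=N_0+k+2$. Let $\varrho_0=\varrho_{m_0}[f]$ and $r_0=\varrho_{m_0}[g]$. For $m>m_0$ we have $\varrho_0^{m_0/m}\leq C_m\varrho$ with some $C_m\geq m$. Set
$$\varepsilon=\frac1{2C_m},\qquad r=\max(\varrho,r_0-\varepsilon),\qquad V=N'\log\Big(\tfrac12\max(\varrho,\varrho_0^{m_0/m})\Big).$$
The ratio $r/(r+\varepsilon)$ is at least $1/2$ if $r\geq\varepsilon$, and at least $C_m\varrho$ otherwise. So $V\leq\log\theta$, where $\theta=(r/(r+\varepsilon))^{N'}$. From $g=qf$, \eqref{growth} and the Cauchy estimates we get $\varrho_0\geq r_0^{m_0}\exp(-C\delta^{-2n})$. Hence
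$$\max(\varrho,\varrho_0^{m_0/m})\geq r^{m_0}\exp(-C\delta^{-2n}),$$
and Lemma \ref{ext} applies with $K$ independent of $m$. Let $\Omega$, $d$, $W$ be the resulting objects, which depend on $m$.

For fixed $t\in(0,1)$ we claim that
\begin{equation}\label{limW}
\limsup_{m\to\infty}\int_{d\geq t}e^{-2W}\leq C,
\end{equation}
with $C$ independent of $t$. On the part where $\delta\leq t/2$, use Lemma \ref{ext}-2 and $\varepsilon\to0$. On the compact set $\{\delta\geq t/2\}$ we have $e^{-2W}\leq e^{-2V}\leq C|f|^{-2N'/m}$. Small negative powers of $|f|$ are integrable there, and dominated convergence proves the claim.

Choose $t=t_m\to0$ so slowly that the integrals in \eqref{limW} stay bounded, and let $\chi=\tau(d/t)$. Solve $\db v=\db\chi$ in $\Omega$ with the weight $2W-3\log d$. Then $\int|v|^2e^{-2W}d^3\leq Ct$. The analytic functions $\psi=\chi-v$ therefore tend to $1$ locally uniformly in $\B$ as $m\to\infty$, and $\int|\psi|^2e^{-2W}d^3\leq C$. By Lemma \ref{ext}-3,
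\begin{equation}\label{psi}
|\partial^\beta\psi|\leq C_\beta\Big(\frac r{r+\varepsilon}\Big)^{N'}r^{-M(n+2+|\beta|)},
\end{equation}
uniformly in $m$. For $|\beta|\leq k+1$ the right side is at most $C(r+\varepsilon)^{-N_0}$, while $|\partial^\beta g|\leq Cr_0^{N_0}\leq C(r+\varepsilon)^{N_0}$. So $\|\psi g\|_{k+1}$ is bounded, and $\psi g\to g$ in $\cA^k$ by Ascoli's theorem.

Now fix $m$. Where $\varrho=0$, the function $f$ vanishes to order $m$. So does $g$, by (T) and the analyticity of $q$, and hence $r_0=0$. By compactness $r$ is comparable to $\varrho$, and \eqref{psi} gives the required estimates. \qed

\subsection{Proof of Theorem \ref{step2}}

Take $N$ large in terms of $n,k,L$, and put $N_1=N-5n-3k-7$. Fix $m\geq N$ and $\psi$ as in Theorem \ref{step1}. It suffices to approximate $\psi g$. Let $a$ be given by Lemma \ref{berg} for a small $\eta$, and set
$$\chi=\tau(\delta/\varrho),\qquad b=\psi\big(\chi a+(1-\chi)q\big).$$
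The form $\db b=\psi(a-q)\db\chi$ is supported in $Y:=\{\varrho\leq\delta\leq2\varrho\}$. By \eqref{collar} and Lemma \ref{poly}-2, $b=O(\delta^{-m})$ and
\begin{equation}\label{dbb}
|\db b|\leq C\eta\,\delta^{N-n-3}/\mu\leq C\eta\,\delta^{-m}.
\end{equation}
Here and in the next three displays, $C$ is independent of $\eta$. Apply Lemma \ref{kernel} of Appendix A with $\nu=2m+2$, and put
$$h:=\cP_\nu b,\qquad v(z):=h(z)-b(z)=\int_YK_\nu(z,w)\cdot\db b(w)\,dV(w).$$
Then $h$ is analytic and satisfies (A1).

Let $\sigma=\varrho(z)+\delta(z)$, $w\in Y$ and $|\beta|\leq k+1$. We estimate $\partial^\beta f(z)$ by Lemma \ref{poly}-1 if $\delta(w)\leq\sigma$, and by $C\sigma^{m-k-1}$ otherwise. With \eqref{dbb}, both cases give
\begin{equation}\label{key}
|\partial^\beta f(z)|\Big(\frac{\delta(w)}{D(z,w)}\Big)^{\nu}|\db b(w)|\leq C\eta\,\sigma^{N_1}\delta(w)^{4n+2k+3}.
\end{equation}
By \eqref{kest}, it follows that $|fv|\leq C\eta\sigma^{N_1}$ in $\B$. If $z\in\Gamma$, then $|z-w|\geq\delta(w)/3$ and $|z-w|\geq\varrho(z)/4$, because $\varrho$ and $\delta$ are $1$-Lipschitz. We may then differentiate under the integral. From \eqref{kest}, \eqref{dbb} and \eqref{key} we obtain on $\Gamma$
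$$|\partial^\beta(fv)|\leq C\eta\sigma^{N_1}\quad(|\beta|\leq k+1),\qquad|\partial^\beta v|\leq C_\beta\,\varrho^{-2m-4n-1-2|\beta|}\quad(\text{all }\beta).$$
Since $b=\psi q$ on $\Gamma$, this proves (A3).

The analytic function $H:=fh-\psi g=\chi\psi(fa-g)+fv$ is $O(\eta\sigma^{N_1})$ in $\B$ and equals $fv$ on $\Gamma$. Outside $\Gamma$ we have $\sigma\leq3\delta$, and the Cauchy estimates apply. Altogether $|\partial^\beta H|\leq C\eta\sigma^{N_1-k-1}$ in $\B$ for $|\beta|\leq k+1$, with $C$ independent of $\eta$. Thus $fh\in\cA^k$ and $\|fh-\psi g\|_k\leq C\eta$. Finally, (A2) holds as soon as $N_1-k-1\geq L$ and $N-Mk\geq L$. \qed

\subsection{Proof of Theorem \ref{step3}}

In this section $f,g\in\cA^\infty$, $q$ is analytic, and $m$ is fixed. The function $q$ may be very large near the sphere, because $f$ can behave as if it had zeros just outside the ball. We begin by separating these from the zeros which $g$ cancels.

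\begin{lem}\label{gcd}
For all $k,L$ there is $A$ with the following property. If $0<s<1/A$, $\zeta\in\Sp$ and $\varrho(\zeta)\geq10s$, there are polynomials $P,Q$ of degree at most $A$ such that, with $B=B(\zeta,4s)$,
$$|P|\geq1\ \text{ on }B\cap\{\delta\geq s^3\},\qquad|Q|\leq s^{-A}\ \text{ on }B,\qquad\|Pg-Qf\|_{k,B}\leq s^L.$$
\end{lem}

\begin{proof}
Suppose that for each integer $A=i$ the conclusion fails at some $(s_i,\zeta_i)$. Fix a free ultrafilter; ``almost all $i$'' refers to it. For a complex sequence $x=(x_i)$ put $\val x=\lim\log|x_i|/\log s_i$ along the ultrafilter. The sequences with $\val x>-\infty$, modulo those with $\val x=+\infty$, form Robinson's field $\K$. It is algebraically closed and complete for this valuation \cite{LR,ToW}.

Let $\K\langle X\rangle$ be the Tate algebra of power series in $n$ variables whose coefficients tend to $0$. The valuation of a series is the least valuation of its coefficients. We use the following facts \cite[Chapters 5 and 7]{BGR}. This algebra is Noetherian and factorial. The valuation of a series is the least valuation of its values on the closed unit polydisk. A series without zeros there is a unit, and all its values have the same valuation.

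The sequences $s_i^{|\beta|}\partial^\beta f(\zeta_i)/\beta!$ are the coefficients of a nonzero $F\in\K\langle X\rangle$ with $\val F\geq0$. Define $G$ in the same way from $g$. Any sequence $z_i\in\B\cap B(\zeta_i,5s_i)$ gives a point $x=((z_i-\zeta_i)/s_i)$ of the unit polydisk. By Taylor's formula,
\begin{equation}\label{transfer}
\partial^\beta F(x)=\big(s_i^{|\beta|}\partial^\beta f(z_i)\big),\qquad\partial^\beta G(x)=\big(s_i^{|\beta|}\partial^\beta g(z_i)\big).
\end{equation}
Write $F=RP_0$ and $G=RQ_0$, with $P_0,Q_0$ coprime and $\val R=0$.

Suppose $z_i\in B(\zeta_i,4s_i)$ and $\delta(z_i)\geq s_i^3$. By \eqref{collar}, $|q|\leq Cs_i^{-3m}$ on $B(z_i,s_i^3/2)$. So the rescaled Taylor coefficients of $q$ at $z_i$ define $\hat q\in\K[[X-x]]$ with $G=F\hat q$, that is, $Q_0=P_0\hat q$. Now $\K[[X-x]]$ is the completion of the Noetherian local ring of $\K\langle X\rangle$ at $x$. Hence $P_0$ divides $SQ_0$ for some $S\in\K\langle X\rangle$ with $S(x)\neq0$. Then $P_0$ divides $S$, and $P_0(x)\neq0$.

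The same argument applies to every point of the polydisk $\Pi=\{y:\val(y-x)\geq3\}$, since it comes from points of $B(z_i,s_i^3/4)$. Thus $\val P_0(y)$ is constant on $\Pi$. As $\varrho(z_i)\geq s_i$, there is $\beta$ with $|\beta|<m$ and $|\partial^\beta f(z_i)|\geq s_i^m$ for almost all $i$. By \eqref{transfer}, $\val F(y)\leq5m$ for some $y\in\Pi$. Since $\val R(y)\geq0$, we conclude that $\val P_0(x)\leq5m$. This bound does not depend on the sequence $z_i$.

Multiply $P_0$ and $Q_0$ by $(s_i^{-5m-1})$ and discard the terms of valuation at least $L+k+1$. We obtain polynomials $P,Q$ over $\K$ such that $\val P(x)\leq-1$ for all $x$ as above, and $\val(PG-QF)\geq L+k+1$. Choose representatives of their coefficients and substitute $X=(z-\zeta_i)/s_i$. The resulting complex polynomials have bounded degree, and satisfy the three inequalities with $A=i$ for almost all $i$. Indeed, a sequence of points violating one of them would contradict these valuation bounds, by \eqref{transfer}, or the fact that $\val Q>-\infty$. This contradicts the choice of $(s_i,\zeta_i)$.
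\end{proof}

\begin{lem}\label{cut}
There is $C_0=C_0(n)$ and, for all $k,L$, there are constants $A,C_j$ with the following property. For every small $s$ and every $X\subset\Sp\cap\{\varrho\geq10s\}$, there is a function $\Psi$, analytic and bounded by $s^{-C_0}$ in $(1+s^3/2)\B$, such that for $\zeta\in\Sp$ and $B=B(\zeta,s/4)$:
\begin{itemize}
\item[$1.$] if $\dist(\zeta,X)\geq3s$, then $\|1-\Psi\|_{k,B}\leq s^L$;
\item[$2.$] if $\dist(\zeta,X)\leq s/4$, there is $p$ analytic in $B\cap\B$ with $\|\Psi g-fp\|_{k,B}\leq s^L$ and $\|p\|_{j,B}\leq C_js^{-A-3j}$ for all $j\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t=s^3$ and $\B'=(1+t)\B$. Fix $\xi\in X$ and a large integer $\nu$, and take $P,Q$ from Lemma \ref{gcd} at $\xi$, with $\nu$ in place of $L$. For $z\in\B'\cap B(\xi,2s)$ put $z'=(1-4t)z$. Then $\delta(z')\geq\max(3t,\dist(z,\partial\B'))$, and $|P|\geq1$ on $B(z',\delta(z')/2)$. Factoring $P$ on the line through $z$ and $z'$ gives $|1-P(z)/P(z')|\leq Ct/\delta(z')$. Hence
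$$e(z):=\Big(1-\frac{P(z)}{P(z')}\Big)^\nu$$
satisfies $|e|\leq C(t/\delta(z'))^\nu$, and $1-e=Pe_1$ with $e_1$ analytic and $|e_1|\leq C$.

Let $\chi$ be equal to $1$ on $B(\xi,4s/3)$ and supported in $B(\xi,5s/3)$, with $|\nabla\chi|\leq C/s$. Let $\varphi_\xi$ be the projection of $\chi e$ given by Lemma \ref{kernel}, transported to $\B'$. Then $|\varphi_\xi|\leq Ct^{-n-1}\leq s^{-3n-4}$ on $(1+t/2)\B$. By \eqref{kest} and the decay of $e$,
$$|\varphi_\xi-\chi e|\leq C(t/s^2)^\nu s^{-4n-2}=Cs^{\nu-4n-2}$$
at the points of $\B'$ with $|z-\xi|\leq s$ or $|z-\xi|\geq2s$. On $\B\cap B(\xi,s)$ we have
$$(1-\varphi_\xi)g-fe_1Q=(e-\varphi_\xi)g+e_1(Pg-Qf).$$
By the Cauchy estimates, the norm $\|\cdot\|_{k,B(\xi,3s/4)}$ of this function is $O(s^{\nu-4n-2-3k})$.

Let $\Psi=\prod(1-\varphi_\xi)$, where $\xi$ runs through a maximal $s/4$-separated subset of $X$. There are $O(s^{-2n})$ factors. At any point, all but a number depending only on $n$ are $1+O(s^{\nu-4n-2})$. So $\Psi$, and every product with one factor omitted, is bounded by $s^{-C_0}$ on $(1+t/2)\B$. For large $\nu$, assertion 1 follows from the Cauchy estimates. For assertion 2, choose $\xi$ in the subset with $|\xi-\zeta|\leq s/2$, and let $p$ be $e_1Q$ times the other factors.
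\end{proof}

\begin{lem}\label{glue}
Fix $k$, a positive integer $A$ and constants $C,C_j$, and let $s$ be small enough. Let $u$ be analytic in $\B$, with $fu\in\cA^k$ and $|u|\leq C(s\delta)^{-A}$. Suppose that for each $\zeta\in\Sp$ there is $p$ analytic in $B\cap\B$, where $B=B(\zeta,s/4)$, such that
\begin{equation}\label{good}
\|f(u-p)\|_{k,B}\leq s^{2M(k+1)},\qquad\|p\|_{j,B}\leq C_js^{-A-Mj}\quad(j\geq1).
\end{equation}
Then the distance in $\cA^k$ from $fu$ to $f\cA^\infty$ is at most $s$.
\end{lem}

\begin{proof}
Let $t=s^{2M}$, $Ru(z)=u(e^{-t}z)$ and $S=I-(I-R)^J$, where $J=A+k+2$. Then $Su$ is a combination of $Ru,\dots,R^Ju$, so $Su\in\cA^\infty$. Near $\zeta\in\Sp$ write
$$f(u-Su)=f(u-p)+f(p-Sp)-fS(u-p).$$
By the maximum principle, it suffices to show that the derivatives of order at most $k$ of each term are $O(t)$ at $\zeta$. This is clear for the first term. For the second they are at most $Ct^J\|p\|_{J+k,B}\leq Cs^{MJ-A-Mk}\leq Ct$.

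For the third, let $w\in B(e^{-lt}\zeta,t/4)$ with $1\leq l\leq J$. Then $\delta(w)$ and $D(\zeta,w)$ are comparable to $t$, $\Delta(w)\subset B$, and $|(u-p)(w)|\leq Ct^{-2A}$. Put $A'=2A+k+1$. We have
$$\big(\mu(w)+\delta(w)^{A'}\big)|(u-p)(w)|\leq Ct^{k+1},$$
by Lemma \ref{poly}-2 if $\mu(w)\geq\delta(w)^{A'}$, and trivially otherwise. By Lemma \ref{poly}-1, $|\partial^\beta f(\zeta)|\,|(u-p)(w)|\leq Ct^{k+1-|\beta|}$ for $|\beta|\leq k$. The Cauchy estimates in $w$ and Leibniz's formula complete the proof.
\end{proof}

{\bf Proof of Theorem \ref{step3}:} The integer $L$ will be chosen below. For each $\zeta\in\Sp$, choose a formal quotient of the Taylor series of $g$ by that of $f$. Let $q_\zeta$ be its part of degree at most $L+k$, and $|q_\zeta|$ the largest modulus of its coefficients. Then
\begin{equation}\label{taylor}
\|g-fq_\zeta\|_{k,B(\zeta,5s)}\leq C(1+|q_\zeta|)s^{L+1}.
\end{equation}
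Take $s_0$ small and $s_j=s_{j-1}^2$. Let $Y_j$ be the set of points of $\Sp$ at distance less than $s_j$ from some $\zeta$ with $|q_\zeta|\leq1/s_j$. These open sets cover $\Sp$, so $Y_1\cup\dots\cup Y_J=\Sp$ for some $J$. For $0\leq j\leq J$ put
$$X_j:=\Sp\cap\{\varrho\geq10s_j\}\cap\big(\{\varrho<10s_0\}\cup Y_1\cup\dots\cup Y_j\big).$$
Thus $X_0=\emptyset$ and $X_J=\Sp\cap\{\varrho\geq10s_J\}$. For $1\leq j\leq J$, let $\Psi_j$ be given by Lemma \ref{cut} for $X_j$ and $s_j$. Put also $X_{J+1}=\Sp$ and $\Psi_{J+1}=0$. Then
$$h=\sum_{j=1}^{J+1}u_j,\qquad u_j:=\Theta_jh,\qquad\Theta_j:=\Psi_1\cdots\Psi_{j-1}(1-\Psi_j).$$

Fix $j$ and write $s=s_j$. No constant below depends on $s_0$ or $j$. Since $s_1\cdots s_j\geq s^2$, the function $\Theta_j$ is bounded by $2s^{-2C_0}$ on $(1+s^3/2)\B$. For $j\geq2$, so is the product $\Theta_j'$ obtained by omitting the factor $\Psi_{j-1}$. We verify \eqref{good} for $u_j$ at a point $\zeta\in\Sp$, with $B=B(\zeta,s/4)$.

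If $\dist(\zeta,X_j)\geq3s$, take $p=0$ and use Lemma \ref{cut}-1. Otherwise choose $\xi\in X_j$ with $|\xi-\zeta|<3s$. One of three cases occurs.

{\it Case} 1: $\varrho(\xi)<10s_{j-1}=10\sqrt s$. By (A2), $\|fh\|_{k,B}\leq Cs^{L/2}$, and we take $p=0$.

In the other two cases $\varrho(\xi)\geq10\sqrt s$. Then $\varrho\geq s$ on $B\cap\B$ and $B\cap\B\subset\Gamma$, so we can use (A3).

{\it Case} 2: $\xi\in X_{j-1}$. Since $3s\leq s_{j-1}/4$, Lemma \ref{cut}-2 gives $p_0$ with $\|\Psi_{j-1}g-fp_0\|_{k,B}\leq s^{L/2}$. Take $p=\Theta_j'\psi p_0+\Theta_jv$. Then $f(u_j-p)=\Theta_j'\psi(\Psi_{j-1}g-fp_0)$.

{\it Case} 3: $\xi\in Y_j$. Choose $\zeta'$ with $|\zeta'-\xi|<s$ and $|q_{\zeta'}|\leq1/s$, and take $p=\Theta_j(\psi q_{\zeta'}+v)$. Then $f(u_j-p)=\Theta_j\psi(g-fq_{\zeta'})$, and \eqref{taylor} applies.

In every case $p$ satisfies the second estimate in \eqref{good}, for suitable fixed constants. Moreover
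$$\|f(u_j-p)\|_{k,B}\leq Cs^{L/2-2C_0-Mk}.$$
Choose $L=L(n,k)$ so that this exponent exceeds $2M(k+1)$. For small $s_0$, Lemma \ref{glue} applies to every $u_j$, by (A1). So the distance from $fh$ to $f\cA^\infty$ is at most $\sum_{j\geq1}s_j$, which tends to $0$ with $s_0$. \qed

\section{\bf Principal ideals in $\cL$ and proof of Theorem \ref{lip}.}

Let $\cI=\overline{f\cL}$, and let $\mathcal F$ be the set of $F\in\cI$ with $|F|+|\nabla F|\leq1$. It is compact in $\cL$. We first prove that, for an integer $N_1=N_1(n,\alpha)$,
\begin{equation}\label{lower}
|g|^{N_1}\leq C\sup_{F\in\mathcal F}|F|\qquad\text{on }\overline\B.
\end{equation}

Put $\Phi=\max(|f|,|g|)$ and $\sigma=|f|+(2\Phi-e^{-\lambda})_+$. Considering separately $\Phi\geq e^{-\lambda}$ and $\Phi<e^{-\lambda}$, we get $e^{u_\lambda}\Phi\leq\sigma\leq3\Phi$. Since $g$ vanishes wherever $f$ does, $\sigma\leq C_\lambda|f|$. The functions $\sigma$ are $\alpha$-H\"older uniformly in $\lambda$. So, for a small $c>0$,
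$$r(z):=c\inf_{w\in\overline\B}\big(\sigma(w)^{1/\alpha}+|z-w|\big)$$
is $1$-Lipschitz, at most $1$, and uniformly comparable to $\sigma^{1/\alpha}$. By \eqref{growth}, $u_\lambda\geq\log\Phi-C\delta^{-2n}$. Hence Lemma \ref{ext} applies, uniformly in $\lambda$, with $\varepsilon=1$, the exponent $N'=M(n+3)+3$, and
$$V=\frac{N'}\alpha(u_\lambda+\log\Phi)-C.$$

Fix $z_0\in\B$ with $f(z_0)\neq0$. The Ohsawa--Takegoshi theorem \cite{OT} gives an analytic function $F_\lambda$ in $\Omega$ with $F_\lambda(z_0)=e^{W(z_0)}$ and $\int_\Omega|F_\lambda|^2e^{-2W}\leq C(n)$. By Lemma \ref{ext}-3, $|F_\lambda|+|\nabla F_\lambda|\leq Cr^3$ in $\B$, with $C$ independent of $\lambda$ and $z_0$.

Recall that $r\leq C_\lambda|f|$. If $|f(z)|\leq|f(w)|$, then $|F_\lambda(z)-F_\lambda(w)|\leq C_\lambda|f(w)|^2|z-w|$: use the bound on the gradient when $|z-w|\leq|f(w)|$, and the bound on $F_\lambda$ otherwise. It follows that
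$$\Big|\frac{F_\lambda(z)}{f(z)}-\frac{F_\lambda(w)}{f(w)}\Big|\leq C_\lambda\big(|f(z)-f(w)|+|z-w|\big).$$
So $F_\lambda\in f\cL$, and a fixed multiple of $F_\lambda$ belongs to $\mathcal F$. Let $\lambda\to\infty$ and use Lemma \ref{disc}. We obtain \eqref{lower} for any $N_1\geq2N'/\alpha$, at almost every $z_0$, and hence everywhere.

We conclude by an argument of Brian\c{c}on--Skoda type. Skoda's theorem \cite{Sko} states that if $G=(G_i)$ is a finite family of analytic functions in $\B$, and $u$ is analytic with $\int|u|^2|G|^{-2(n+2)}<\infty$, then $u=\sum a_iG_i$ with analytic $a_i$ such that
$$\int|a|^2|G|^{-2(n+1)}\leq(n+1)\int|u|^2|G|^{-2(n+2)}.$$
Applying \eqref{lower} on a $t$-net, we find $O(t^{-2n})$ functions $F_i\in\mathcal F$ with $|g|^{N_1}\leq C(\max|F_i|+t^\alpha)$. Fix an integer $l$, and take $u=g^{N_1l(n+2)}$ and $G=(t^{\alpha l},F_1^l,F_2^l,\dots)$. Then
$$u=a_0t^{\alpha l}+\sum_{i\geq1}a_iF_i^l,\qquad\int|a|^2\leq Ct^{-2n(n+1)}.$$
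Let the index $t$ denote composition with $z\mapsto(1-t)z$. We have $\|a_{i,t}\|_\omega\leq Ct^{-(n+1)^2}$. Modulo $\cI$, the function $F_{i,t}^l$ equals $(F_{i,t}-F_i)^l$, whose norm is $O(t^{l-1})$. So the distance from $u_t$ to $\cI$ is $O(t^{\alpha l-C(n)})$. Choose $l>C(n)/\alpha$. Since $u_t\to u$ in $\cL$ as $t\to0$, we get $u\in\cI$. \qed

\medskip
To see that a power is needed, let $n\geq2$, $\omega(t)=t^\alpha$ with $\alpha>1/2$, $f=1-z_1$ and $g=z_2$. Since $\re f>0$, the function $f$ is outer on every analytic disk, and the hypotheses hold. For $F\in\cL$ and $0<x<1$, the Cauchy estimates give $|\partial_1\partial_2F(x,0)|\leq C\|F\|_\omega(1-x)^{\alpha-3/2}$. So $F\mapsto\lim_{x\to1}\partial_2F(x,0)$ is a continuous functional. It vanishes on $f\cL$ but not at $g$.

\section{\bf Ideals with two generators and proof of Theorem \ref{two}.}

It suffices to treat $n=2$. For larger $n$ we regard $f_1,f_2$ as functions of the first two variables; the proof of assertion 1 is unchanged, and assertion 2 follows by restriction. We construct a chain of analytic curves, each of which winds closely around a small boundary arc of the preceding one.

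Call a polynomial $u$ {\it regular} if $0$ is a regular value of $u$ and of $u|_{\Sp}$, and put $Z(u)=\overline\B\cap\{u=0\}$.

\begin{lem}\label{helix}
Let $u$ be regular, $V$ a component of $Z(u)\cap\B$, $p\in\overline V\cap\Sp$, and $B$ a ball centered at $p$. There are an arc $\gamma\subset\overline V\cap\Sp$ and polynomials $P_\nu$, with $1-P_\nu$ regular, such that as $\nu\to\infty$:
\begin{itemize}
\item[$1.$] $\|P_\nu\|_\infty\leq40$, and $P_\nu\to0$ uniformly on $Z(u)\cup(\overline\B\setminus B)$;
\item[$2.$] $u^{2k+1}P_\nu^l\to0$ in $\cA^k$, for all $k\geq0$ and $l\geq1$;
\item[$3.$] $Z(1-P_\nu)\cap\B$ has a component $V'_\nu$ with $\max_{z\in\gamma}\dist(z,V'_\nu)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
The curve $\{u=0\}$ meets $\Sp$ transversally along a real analytic arc through $p$. So it has a local parametrization $a(w)$ with $a(0)=p$ and $|a(w)|^2=1-(1+o(1))\im w$. Put $b(w)=(-\overline{a_2(\bar w)},\overline{a_1(\bar w)})$. For real $w$ this is a unit vector orthogonal to $a(w)$. Thus $z=a(w)+\xi b(w)$ defines analytic coordinates $(w,\xi)$ near $p$, in which $u/\xi$ is invertible and
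$$|z|^2-1=-(1+o(1))\im w+(1+o(1))|\xi|^2.$$
In a small coordinate neighborhood contained in $B$, we therefore have
$$\{2|\xi|^2<\im w\}\subset\B,\qquad\overline\B\subset\{|\xi|^2\leq2\im w\}.$$
Choose a smooth $\chi(w)$ with small support, equal to $1$ near $0$, such that $|\chi|\leq2$ and $\db\chi$ vanishes to infinite order on the real axis. The function
$$P^0_\nu:=20\sqrt\nu\,\xi\,e^{i\nu w}\chi(w),$$
extended by zero, is smooth on $\overline\B$ and bounded by $35$. We have $|\xi|^je^{-\nu\im w}=O(\nu^{-j/2})$ on $\overline\B$, and each differentiation costs at most a factor $C\nu$. So $P^0_\nu$ satisfies assertion 1, and assertion 2 in $C^k(\overline\B)$.

The form $\db P^0_\nu$ is $O(\nu^{-N})$ in $C^k(\overline\B)$ for all $N$ and $k$. Kohn's solution operator for $\db$ is continuous on $C^\infty(\overline\B)$ \cite{FK}, and polynomials are dense in $\cA^\infty$. Hence there are polynomials $P_\nu$ with $P_\nu-P^0_\nu=O(\nu^{-N})$ in the same sense. By Sard's theorem we may take $1-P_\nu$ regular. Assertions 1 and 2 persist.

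Fix a small $c>0$, and let $|\re w|<c$ and $1<\nu\im w<2$. The disk $|\xi|\leq1/(2\sqrt\nu)$ lies in $\B$, and $|P^0_\nu|\geq10e^{-2}>1$ on its boundary. By Rouch\'e's theorem, $P_\nu=1$ has exactly one solution $\xi(w)$ in it. The graph of $\xi(w)$ is connected, and this gives assertion 3 with $\gamma=a([-c,c])$.
\end{proof}

{\bf Proof of Theorem \ref{two}:} We construct regular polynomials $u_j$ with pairwise disjoint sets $Z_j=Z(u_j)$, and components $V_j$ of $Z_j\cap\B$. We write $v_j=u_j^{2j+1}$ and start with $u_0=z_2$. Conditions involving the index $j-1$ are omitted for $j=0$.

Given $u_j$ and $V_j$, choose $w_j\in V_j$ and
$$0<\eta_j\leq\min\big(\eta'_{j-1}/2,\ e^{-j/\delta(w_j)}\big).$$
Choose a ball $B_j$ centered at a point of $\overline{V_j}\cap\Sp$, of radius at most $2^{-j}41^{-2j-3}$, which misses $Z_0,\dots,Z_{j-1}$ and satisfies $\overline{B_j}\subset B_{j-1}$. Lemma \ref{helix} gives an arc $\gamma_j$. A function of $\cA^0$ which vanishes on $\gamma_j$ vanishes on the connected Riemann surface $V_j$. So, by Ascoli's theorem, there is $\eta'_j>0$ such that $\|F\|_\omega\leq j$ and $|F|\leq\eta'_j$ on $\gamma_j$ imply $|F|\leq\eta_j$ on $V_j$. Take $u_{j+1}=1-P_\nu$ and $V_{j+1}=V'_\nu$, with $\nu$ so large that
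\begin{itemize}
\item[(a)] $|v_{j+1}-1|\leq2^{-j-1}$ on $Z_j\cup(\overline\B\setminus B_j)$;
\item[(b)] $\|v_i\cdots v_j(v_{j+1}-1)\|_j\leq2^{-j}$ for $0\leq i\leq j$;
\item[(c)] $j\,\omega(\dist(z,V_{j+1}))\leq\eta'_j/2$ for $z\in\gamma_j$.
\end{itemize}
By (a), $Z_{j+1}\subset B_j\setminus Z_j$, and the construction continues. By (c),
\begin{equation}\label{chain}
\|F\|_\omega\leq j\ \text{ and }\ \sup_{V_{j+1}}|F|\leq\eta_{j+1}\quad\Longrightarrow\quad\sup_{V_j}|F|\leq\eta_j.
\end{equation}

The balls $B_j$ shrink to a point $p\in\Sp$. By (b), the products $F_i=\prod_{j\geq i}v_j$ converge in $\cA^\infty$, and $\|F_i-v_i\|_\infty\leq2^{1-i}$. By (a), the zero set of $F_i$ is $\{p\}\cup\bigcup_{j\geq i}Z_j$. Put
$$f_1=F_0,\qquad f_2=\sum_{i\geq1}c_iF_i.$$
If $c_i>0$ decreases fast enough, then $f_2\in\cA^\infty$, and on each $Z_j$ the term $c_{j+1}F_{j+1}$ dominates the rest of the sum. So $p$ is the only common zero of $f_1$ and $f_2$.

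The functions $v_0\cdots v_{i-1}$ and $f_2$ have no common zero in $\overline\B$, so they generate $\cA^0$. Multiplying by $F_i$, we get $F_i\in f_1\cA^0+f_2\cA^0$. By (a) and the choice of the radii, $(1-\langle z,p\rangle)(F_i-1)\to0$ uniformly. Thus the closed ideal generated in $\cA^0$ contains $1-\langle z,p\rangle$, and hence the functions $1-((1+\langle z,p\rangle)/2)^l$. These form an approximate identity of the maximal ideal at $p$, which proves assertion 1.

The closed ideal $\cI$ generated by $f_1,f_2$ in $\cL$ lies in the closure of the increasing union of the ideals $F_i\cL$. A function $F$ of this union vanishes on $V_l$ for all large $l$. By \eqref{chain} and descending induction, $|F|\leq\eta_j$ on $V_j$ whenever $j\geq\|F\|_\omega$. Passing to the limit, every $F\in\cI$ satisfies
$$|F(w_j)|\leq e^{-j/\delta(w_j)}\qquad(j>\|F\|_\omega).$$
By Harnack's inequality, a bounded analytic function without zeros in $\B$ satisfies $|F|\geq e^{-C/\delta}$. This proves assertion 2. \qed

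\section{\bf Appendix A. A weighted Cauchy--Pompeiu formula.}

The following formula belongs to the family found by Charpentier \cite{Cha} and by Berndtsson and Andersson \cite{BA}. We derive it in the form used above. Let $dV_\nu=c_\nu(1-|w|^2)^\nu dV$ have mass $1$ on $\B$, and put
$$\cP_\nu b(z):=\int_\B\frac{b(w)\,dV_\nu(w)}{(1-\langle z,w\rangle)^{n+\nu+1}}.$$

\begin{lem}\label{kernel}
Let $\nu$ be a positive integer, and let $b$ be locally Lipschitz in $\B$ with $|b|+|\db b|=O(\delta^{-\nu})$. Then $\cP_\nu b(z)-b(z)=\int_\B K_\nu(z,w)\cdot\db b(w)\,dV(w)$, where
\begin{equation}\label{kest}
|\partial_z^\beta K_\nu(z,w)|\leq C_{\nu,\beta}\Big(\frac{\delta(w)}{D(z,w)}\Big)^\nu D(z,w)^{-n-1}|z-w|^{1-2n-2|\beta|}.
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma(x)=c_\nu x^{-n}\int_x^1y^{n-1}(1-y)^\nu dy=x^{-n}(1-x)^{\nu+1}\pi(x)$, where $\pi$ is a polynomial. Since $n\gamma+x\gamma'=-c_\nu(1-x)^\nu$, integration by parts gives
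$$\int u\,dV_\nu-u(0)=\int\gamma(|w|^2)\sum_j\bar w_j\frac{\partial u}{\partial\bar w_j}\,dV.$$
Let $\varphi_z$ be the involutive automorphism of $\B$ exchanging $0$ and $z$. It carries the radial vector field to $(w-z)(1-\langle w,z\rangle)/(1-|z|^2)$. Apply the identity to the composition of $b(w)(1-\langle w,z\rangle)^{n+\nu+1}$ with $\varphi_z$, and change variables. We obtain the formula with
$$K_\nu(z,w)=\frac{\pi(x)}{x^n}\,\frac{(1-|w|^2)^{\nu+1}\,(\bar w-\bar z)}{(1-\langle z,w\rangle)^{n+\nu+1}(1-\langle w,z\rangle)},$$
where $x=|\varphi_z(w)|^2=1-(1-|z|^2)(1-|w|^2)/D^2$. From $2D\geq(1-|z|^2)+(1-|w|^2)+|z-w|^2$ we get $x\geq|z-w|^2/(2D)$. Also $|\partial_z^\beta x|\leq CD^{-|\beta|}$, and \eqref{kest} follows.
\end{proof}

\section{\bf Appendix B. Deformation of analytic disks.}

A {\it closed disk} is an analytic map from a neighborhood of $\overline\D$ into $\B$. Poletsky's theorem \cite{Pol} states that, for upper semicontinuous $h$, $\cE(h)(z)$ is the infimum of $\int_\T h\circ\phi$ over the closed disks with $\phi(0)=z$. The following refinement comes from Poletsky's own construction.

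\begin{lem}\label{RH}
Let $h\leq0$ be upper semicontinuous in $\B$, and let $\phi$ be a closed disk with $\int_\T\cE(h)\circ\phi<c$. Then $\phi$ is a limit, locally uniformly in $\D$, of closed disks $\phi'$ with $\phi'(0)=\phi(0)$ and $\int_\T h\circ\phi'<c$.
\end{lem}

\begin{proof}
Envelopes commute with decreasing limits, so we may assume that $h$ is bounded and continuous. Choose a continuous function $y>\cE(h)\circ\phi$ on $\T$ with $\int_\T y<c$. By Poletsky's theorem and compactness, we can divide $\T$ into finitely many arcs $I_j$ and find polynomial maps $\beta_j$ with $\beta_j(0)=0$ such that, for $t\in\overline{I_j}$,
$$\phi(t)+\beta_j(\overline\D)\subset\B,\qquad\int_\T h(\phi(t)+\beta_j)<y(t).$$
Let $\chi_j:\T\to[0,1]$ be continuous, supported in $I_j$ and equal to $1$ on most of $I_j$. Then
$$G(t,\xi):=\phi(t)+\sum_j\beta_j(\chi_j(t)\xi)$$
maps $\T\times\overline\D$ into $\B$, and $\int_{\T^2}h\circ G<c$. Both properties persist when the $\chi_j$ are replaced by close Laurent polynomials. For large $l$ and $\xi\in\T$, the map $t\mapsto G(t,\xi t^l)$ is then analytic near $\overline\D$, and it is a closed disk with center $\phi(0)$ by the maximum principle. These maps tend to $\phi$ on compact subsets of $\D$, uniformly in $\xi$, as $l\to\infty$. Averaging over $\xi$ shows that, for each $l$, one of them has the required integral.
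\end{proof}

\end{document}
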